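\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Only paths are avoidable twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy et al.\ extended Dirac's theorem on simplicial vertices to induced paths in arbitrary graphs, and asked whether some other structure can play the role of a path.
We study this question for connected two-rooted graphs, the setting proposed by Gurvich et al.
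For Dirac's theorem in its original form we give a complete answer: two non-adjacent copies of a pattern always yield two non-adjacent avoidable copies if and only if the pattern is a path rooted at its ends.
For the weaker form, which asks for a single avoidable copy, our answer is partial.
Quadratic forms over $\F_2$ and $\F_3$ provide graphs with no avoidable copy of a given tree.
They rule out an asymptotic proportion $11/18$ of the paths rooted at an end and at a second vertex, where only two one-parameter families and three small cases had been ruled out.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex is \emph{simplicial} if its neighbours are pairwise adjacent.
Dirac~\cite{dirac} proved that a chordal graph with two non-adjacent vertices has two non-adjacent simplicial vertices.
This theorem is now known to extend to all graphs and to induced paths of every length.
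We are interested in whether it extends any further.

\subsection{From avoidable paths to avoidable patterns}

Let $P_k$ denote the path on $k$ vertices.
An induced path $P$ is \emph{avoidable} if every induced path of the form $xPy$ lies on an induced cycle.
The existence of avoidable vertices goes back to Ohtsuki et al.~\cite{ocf}.
Chv\'atal et al.~\cite{crs} found avoidable copies of $P_k$ in graphs with no induced cycle of length at least $k+3$.
Beisegel et al.~\cite{bcgms} treated $k=2$ in all graphs and conjectured the general case, which was then proved in the following strong form.
Two subgraphs are \emph{non-adjacent} if they are disjoint and no edge joins them.

\begin{theorem}[Bonamy et al.~{\cite[Theorem 1.9, Corollaries 1.10 and 1.11]{bdht}}]\label{thm:bdht}
Let $G$ be a graph and $k\geq 1$.
\begin{enumerate}[(1)]
\item If $G$ has an induced $P_k$, then it has an avoidable one.
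\item If $G[X]$ is connected and $G-N[X]$ has an induced $P_k$, then $G-N[X]$ has one that is avoidable in $G$.
\item If $G$ has two non-adjacent induced $P_k$, then it has two non-adjacent avoidable ones.
\end{enumerate}
\end{theorem}

Item (3) is the counterpart of Dirac's statement.
Item (2), with $X$ a single vertex, is the strengthened induction hypothesis on which the proof rests.
The paper~\cite{bdht} ends by asking for avoidable connected structures other than paths.
Gurvich et al.~\cite{beyond} made the question precise for a single structure, by letting two roots stand in for the ends of the path.

\begin{definition}[Pattern]
A \emph{pattern} is a triple $(H,s,t)$, where $H$ is a connected graph and the \emph{roots} $s$ and $t$ are vertices of $H$, possibly equal.
A \emph{copy} $Q$ in a graph $G$ is an induced subgraph of $G$ together with an isomorphism from $H$ to it.
We write $v_Q$ for the image of $v\in V(H)$, and $N[Q]$ for $N[V(Q)]$.
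\end{definition}

\begin{definition}[Failing extension]
An \emph{extension} of a copy $Q$ consists of two distinct non-adjacent vertices $s',t'$ outside $Q$, such that $s_Q$ is the only neighbour of $s'$ in $Q$ and $t_Q$ is the only neighbour of $t'$ in $Q$.
It is \emph{failing} if every path from $s'$ to $t'$ has an internal vertex in $N[Q]$.
\end{definition}

\begin{definition}[Inherent]
A copy is \emph{avoidable} if none of its extensions is failing.
A pattern is \emph{inherent} if every graph that has a copy of it has an avoidable copy.
\end{definition}

For a path rooted at its ends, including $P_1$, this is the earlier notion of avoidability.
These paths remain the only patterns known to be inherent~\cite{noninduced}.
It is shown in~\cite{beyond} that an inherent pattern must be a tree of maximum degree at most three, and a number of such trees are excluded there.
Infinitely many candidates are left.

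Our first result is the converse of items (2) and (3) of Theorem~\ref{thm:bdht}.

\begin{theorem}\label{thm:main}
The following are equivalent for a pattern $(H,s,t)$.
\begin{enumerate}[(a)]
\item $H$ is a path with ends $s$ and $t$.
\item Every graph with two non-adjacent copies has two non-adjacent avoidable copies.
\item For every graph $G$ and vertex $u$, if $G-N[u]$ has a copy, then it has one that is avoidable in $G$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:clique} we prove more: for any other pattern, a single clique can meet all avoidable copies, however many pairwise non-adjacent copies the graph has.

Item (1) is harder, as it requires graphs with no avoidable copy at all.
We do not obtain a full classification for it.
We do obtain an algebraic criterion which applies to trees of any size.

\begin{definition}[Tits form]
Let $H$ be a graph with adjacency matrix $A$, and let $p\in\{2,3\}$.
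Put $V_H=\F_p^{V(H)}$, with standard basis $(e_v)_{v\in V(H)}$, and
\[
C=2I-A,\qquad q(x)=\sum_{v\in V(H)}x_v^2-\sum_{uv\in E(H)}x_ux_v\quad(x\in V_H).
\]
When $C$ is invertible over $\F_p$, put $\sigma=C^{-1}e_s$ and $\tau=C^{-1}e_t$.
\end{definition}

\begin{theorem}\label{thm:forms}
Let $(H,s,t)$ be a pattern where $H$ is a tree, and let $p\in\{2,3\}$.
The pattern is not inherent in each of the following cases.
\begin{enumerate}[(a)]
\item $C$ is invertible, $\sigma_t=0$, and if $p=3$ then $q(\sigma)$ and $q(\tau)$ are not both equal to $2$.
\item $p=2$, $C$ is invertible, $\sigma_t=1$ and $q(\sigma)\neq q(\tau)$.
\item $p=2$ and $\ker C=\{0,\nu\}$, with $q(\nu)=1$ and $\nu_s\neq\nu_t$.
\end{enumerate}
\end{theorem}

\subsection{Consequences}\label{subsec:cons}

Let $P(k,j)$ be the path $v_1\dots v_k$ with roots $s=v_1$ and $t=v_j$.
In~\cite{beyond}, it is proved not to be inherent when $j=1<k$, when $j=k-1\geq 3$, and when $(k,j)$ is one of $(4,2)$, $(5,2)$ and $(6,3)$.
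These three small cases turn out to start infinite families.

\begin{corollary}\label{cor:paths}
The pattern $P(k,j)$ is not inherent if one of the following holds.
\begin{enumerate}[(i)]
\item Some $p\in\{2,3\}$ divides $k+1-j$ but not $k+1$.
\item Both $k$ and $j$ are even, and $k+j\equiv 2\pmod 4$.
\item $k\equiv 1\pmod 4$ and $j$ is even.
\end{enumerate}
\end{corollary}

\begin{proof}
We write $e_i$ for $e_{v_i}$.
For the path we have $\det C=k+1$.
If $p$ does not divide $k+1$, then $(C^{-1})_{hi}=h(k+1-i)/(k+1)$ for $h\leq i$.

In case (i) this gives $\sigma_t=\tau_t=0$.
As $2q(\tau)=\tau^{\top}C\tau=\tau_t$, we get $q(\tau)=0$ when $p=3$.
So Theorem~\ref{thm:forms}(a) applies.

In case (ii), take $p=2$.
Then $\sigma=e_2+e_4+\dots+e_k$ and $\tau=e_1+e_3+\dots+e_{j-1}$.
Hence $\sigma_t=1$, while $q(\sigma)=k/2$ and $q(\tau)=j/2$ differ modulo $2$.
So Theorem~\ref{thm:forms}(b) applies.

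In case (iii), take $p=2$ again.
The kernel of $C$ is spanned by $\nu=e_1+e_3+\dots+e_k$.
We have $q(\nu)=(k+1)/2=1$, $\nu_s=1$ and $\nu_t=0$, so Theorem~\ref{thm:forms}(c) applies.
\end{proof}

These conditions cover $8$ of the $16$ classes of pairs $(k,j)$ modulo $4$, and $2$ of the $9$ classes modulo $3$.
The proportion of pairs they cover therefore tends to $1-\frac12\cdot\frac79=\frac{11}{18}$.

The criterion also reaches trees with branch vertices.
The \emph{comb} $F(a,b,c)$ consists of a path $x_1\dots x_{a+b+c}$ and a pendant vertex $y_i$ at $x_i$ for each $i$ with $a<i\leq a+b$.
The combs in the next statement are of types I and II in the terminology of~\cite{noninduced}, and no tree witnesses that they are not inherent.

\begin{corollary}\label{cor:trees}
A tree with a perfect matching is not inherent if its roots are at even distance.
Moreover, if $a\geq 2$ and $c\geq 0$ are even and $b\geq 1$, then neither $(F(a,b,c),x_1,x_a)$ nor $(F(a,b,a),x_1,x_{a+b+1})$ is inherent.
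\end{corollary}

\begin{proof}
Take $p=2$, so that $C=A$.
A perfect matching of a tree is unique, so $A$ is invertible for all the trees in the statement.
The matrix $A$ exchanges the coordinate subspaces of the two colour classes, and so does $A^{-1}$.
Thus $\sigma_t=0$ if $s$ and $t$ are at even distance, and Theorem~\ref{thm:forms}(a) applies.

In both combs, $\sigma$ is the indicator vector of the stable set $\{x_2,x_4,\dots,x_a,y_{a+1}\}$.
For the second comb this gives $\sigma_t=0$ again.
For the first, $\sigma_t=1$ and $\tau$ is the indicator vector of $\{x_1,x_3,\dots,x_{a-1}\}$.
Then $q(\sigma)=a/2+1$ and $q(\tau)=a/2$, and Theorem~\ref{thm:forms}(b) applies.
\end{proof}

\section{A clique that meets every avoidable copy}\label{sec:clique}

Graphs are finite and simple.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbour in $X$.
A \emph{leaf} is a vertex of degree one.
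In a connected graph that is not a path, the \emph{leg} of a leaf $x$ is the longest path that starts at $x$ and uses only vertices of degree at most two.
We write $\lambda(x)$ for its number of vertices.
Distinct leaves have disjoint legs, and each leg is joined to the rest of the graph by one edge, which ends in a vertex of degree at least three.

We treat the two roots differently.
The first is extended inside a small graph, by a vertex from which no path escapes.

\begin{definition}[Core]
Let $H$ be a connected graph and $r\in V(H)$.
An \emph{$r$-core} is a graph $K$ containing a copy of $H$, such that for every copy $Q$ in $K$ there is a vertex $y\notin V(Q)$ with
\[
N_K(y)\cap V(Q)=\{r_Q\}\qquad\text{and}\qquad N_K(y)\subseteq N_K[Q].
\]
\end{definition}

The next construction is a one-rooted relative of the pendant extension method of~\cite{beyond}.
With two roots, adding pendant vertices may go on forever.
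With one root, the process can always be closed off.

\begin{lemma}\label{lem:core}
Every connected graph $H$ on $k\geq 2$ vertices has an $r$-core, for every $r\in V(H)$.
\end{lemma}

\begin{proof}
If $r$ has degree at least two, let $K$ be obtained by attaching $k$ pendant vertices to each vertex of $H$.
In any copy $Q$, the vertex $r_Q$ is not one of the new vertices.
Some pendant vertex attached to $r_Q$ lies outside $Q$, and we take it as $y$.

If $H$ is a path and $r$ is one of its ends, let $K$ be the cycle on $k+2$ vertices.
A copy $Q$ misses two consecutive vertices, one adjacent to each end of $Q$.
We take as $y$ the one adjacent to $r_Q$.

We may now assume that $r$ is a leaf and that $H$ is not a path.
Let $a=\lambda(r)$.
We obtain $K$ from $H$ by lengthening every leg with at most $a$ vertices until it has exactly $a+1$ vertices.
Let $Q$ be a copy of $H$ in $K$.

\begin{claim}\label{cl:legs}
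Every leg of $K$ meets $Q$ in a leg of $Q$, and every leg of $Q$ arises in this way.
\end{claim}

\begin{proof}
The sum of $\max\{d(v)-2,0\}$ over all vertices $v$ takes the same value in $K$ as in $H$, and hence as in $Q$.
Since $Q$ is a subgraph of $K$, every vertex of degree at least three in $K$ belongs to $Q$, along with all its neighbours.
So $Q$ contains the edge joining each leg of $K$ to the rest of $K$.
As $Q$ is connected, it meets that leg in a subpath incident with this edge, and this subpath is a leg of $Q$.
The graphs $K$ and $Q$ have equally many legs, so $Q$ has no other.
\end{proof}

Call a leg \emph{long} if it has at least $a+2$ vertices.
The graphs $K$, $H$ and $Q$ have equally many long legs, and a long leg of $Q$ can only lie in a long leg of $K$.
By Claim~\ref{cl:legs}, the long legs of $K$ are therefore all occupied by long legs of $Q$.
The leg of $r_Q$ in $Q$ has $a$ vertices, so it lies in a leg of $K$ with exactly $a+1$ vertices.
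The leaf of that leg is outside $Q$ and has $r_Q$ as its only neighbour.
We take it as $y$.
\end{proof}

The second root will be extended from outside the core.
This is possible as long as the following operation changes the graph.

\begin{definition}[Shift]
For $r,r'\in V(H)$, the \emph{shift} $H(r,r')$ is obtained from $H$ by attaching a pendant vertex to $r$ and then deleting $r'$.
\end{definition}

If $r$ and $r'$ are the ends of a path, both $H(r,r')$ and $H(r',r)$ are isomorphic to $H$.
This is the property of paths used in~\cite{bdht}, and no other pattern has it.

\begin{lemma}\label{lem:shift}
Let $H$ be a connected graph on at least two vertices.
The shift $H(r,r')$ is not isomorphic to $H$ if one of the following holds.
\begin{enumerate}[(i)]
\item $r=r'$.
\item $r\neq r'$, and $r'$ has degree at least two.
\item $H$ is not a path, and $r,r'$ are distinct leaves with $\lambda(r)\geq\lambda(r')$.
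\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) the new vertex is isolated, so the shift is disconnected.
In case (ii) the shift has fewer edges than $H$.
Consider case (iii).
If $\lambda(r')=1$, then the neighbour of $r'$ has degree at least three in $H$, so the shift has one leaf fewer than $H$.
Otherwise one leg gains a vertex, another loses a vertex, and the remaining legs are unchanged.
The sum of the squared sizes of the legs then grows by $2(\lambda(r)-\lambda(r'))+2>0$.
\end{proof}

We can now put the two halves together.

\begin{theorem}\label{thm:clique}
Let $(H,s,t)$ be a pattern that is not a path rooted at its ends, and let $n\geq 1$.
There is a graph $G$ with a vertex $u$ such that $N(u)$ is a clique, $G-N[u]$ has $n$ pairwise non-adjacent copies, and every avoidable copy in $G$ meets $N(u)$.
\end{theorem}

\begin{proof}
The graph $H$ has $k\geq 2$ vertices.
If the roots are distinct leaves, then $H$ is not a path.
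So by Lemma~\ref{lem:shift} we can name the two roots $r$ and $r'$ in such a way that $H(r,r')$ is not isomorphic to $H$.

Let $K$ be the disjoint union of $n$ $r$-cores, which exist by Lemma~\ref{lem:core}.
Since $H$ is connected, $K$ is itself an $r$-core.
For each copy $Q$ in $K$, fix a vertex $y_Q$ as in the definition of a core, and let
\[
Z_Q=\bigl(V(Q)\cup\{y_Q\}\bigr)\setminus\{r'_Q\}.
\]
This set has $k$ vertices and induces $H(r,r')$.

To build $G$, we add to $K$ a vertex $z_Q$ for each copy $Q$ in $K$, and join it to every vertex of $V(K)\setminus Z_Q$.
We make the set $S$ of these new vertices a clique.
Last, we add a vertex $u$ with $N(u)=S$.
Then $G-N[u]=K$, which has $n$ pairwise non-adjacent copies.

\begin{claim}\label{cl:dominate}
Every copy $Q$ in $K$ satisfies $S\subseteq N[Q]$.
\end{claim}

\begin{proof}
If $z_R$ has no neighbour in $Q$, then $V(Q)\subseteq Z_R$.
Both sets have $k$ vertices, so they are equal.
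Then $H(r,r')$ is isomorphic to $H$, a contradiction.
\end{proof}

Let $Q$ be a copy in $G$ that does not meet $S$.
As $u$ is isolated in $G-S$, the copy lies in $K$.
The vertices $y_Q$ and $z_Q$ are non-adjacent, and their only neighbours in $Q$ are $r_Q$ and $r'_Q$ respectively.
So they form an extension of $Q$.
The neighbours of $y_Q$ in $K$ belong to $N[Q]$ by the choice of $y_Q$, and those in $S$ do by Claim~\ref{cl:dominate}.
Hence the first internal vertex of any path from $y_Q$ to $z_Q$ is in $N[Q]$.
The extension is failing, and $Q$ is not avoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:bdht} shows that (a) implies (b) and (c).
If (a) fails, apply Theorem~\ref{thm:clique} with $n=2$.
Any two avoidable copies meet the clique $N(u)$, so they intersect or are joined by an edge.
Moreover, none of them lies in $G-N[u]$.
Thus (b) and (c) both fail.
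\end{proof}

\section{Graphs with no avoidable copy}\label{sec:forms}

The graph of Theorem~\ref{thm:clique} may have avoidable copies through its clique.
To remove them all, we turn to graphs that are so symmetric that all copies are alike.
One failing extension is then enough.

Fix $p\in\{2,3\}$.
A \emph{quadratic space} is a finite-dimensional vector space $V$ over $\F_p$ with a quadratic form $q$.
Its \emph{polar form} is $b(x,y)=q(x+y)-q(x)-q(y)$, and $V$ is \emph{non-degenerate} if $b$ is.
Orthogonality refers to $b$, and $V\perp W$ denotes the orthogonal direct sum.
The polar form of $V_H$ is $b(x,y)=x^{\top}Cy$.
We need one classical fact, which holds in every characteristic.

\begin{theorem}[Witt, see {\cite[Theorem 7.4]{taylor}}]\label{thm:witt}
Let $W$ be a subspace of a non-degenerate quadratic space $V$.
Every injective linear map $W\to V$ that preserves $q$ extends to a linear bijection $V\to V$ that preserves $q$.
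\end{theorem}

\begin{definition}[The graph $G(V)$]
The vertices of $G(V)$ are the pairs $(\langle x\rangle,i)$, where $x\in V$, $q(x)=1$ and $i\in\{1,2,3\}$.
Two distinct vertices $(\langle x\rangle,i)$ and $(\langle y\rangle,j)$ are adjacent if $b(x,y)\neq 0$.
\end{definition}

Without the second coordinate, these are classical graphs from the theory of $3$-transposition groups~\cite{fischer}.
The second coordinate only supplies spare twins, a device also used in~\cite{beyond}.

\begin{lemma}\label{lem:onecopy}
Let $(H,s,t)$ be a pattern where $H$ is a tree and $q(x)\neq 0$ for all non-zero $x\in\ker C$.
Let $V$ be a non-degenerate quadratic space containing $V_H$, and let $Z=\{z\in V_H^{\perp}: q(z)=1\}$.
Suppose that there are vectors $s',t'\in V$ and a partition of $Z$ into two possibly empty sets $Z_s,Z_t$ such that:
\begin{enumerate}[(i)]
\item $q(s')=q(t')=1$ and $b(s',t')=0$;
\item $b(s',x)=x_s$ and $b(t',x)=x_t$ for all $x\in V_H$;
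\item $Z_s$ is orthogonal to $Z_t$ and to $t'$, and $Z_t$ is orthogonal to $s'$.
\end{enumerate}
Then $G(V)$ has a copy of the pattern, but no avoidable copy.
\end{lemma}

\begin{proof}
The vertices $(\langle e_v\rangle,1)$ with $v\in V(H)$ form a copy.
Now let $Q$ be any copy, and let $\langle f_v\rangle$ be the first coordinate of $v_Q$.
The non-zero elements of $\F_p$ are $\pm1$, so $q(f_v)=1$, and $b(f_u,f_v)=\pm1$ for every edge $uv$ of $H$.
Since $H$ is a tree, we can choose the signs of the $f_v$ one at a time so that all these values are $-1$.
The linear map $\varphi\colon V_H\to V$ with $\varphi(e_v)=f_v$ then preserves $q$.

If $\varphi(x)=0$, then $q(x)=0$ and $x$ is orthogonal to $V_H$, that is, $x\in\ker C$.
So $x=0$, and $\varphi$ is injective.
By Theorem~\ref{thm:witt}, it extends to a bijection of $V$ preserving $q$.
Its inverse induces an automorphism of $G(V)$, so we may assume that $f_v=e_v$ for all $v$.

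Each first coordinate occurs at most once in $Q$.
We can thus pick two distinct vertices outside $Q$ with first coordinates $\langle s'\rangle$ and $\langle t'\rangle$.
By (i) and (ii), they form an extension of $Q$.

Suppose that they are joined by a path with no internal vertex in $N[Q]$.
The internal vertices are represented by vectors $z_1,\dots,z_m\in Z$, in this order, and $m\geq1$.
We now use (iii).
As $b(s',z_1)\neq0$, we have $z_1\in Z_s$.
As $b(z_i,z_{i+1})\neq0$ for every $i<m$, all the $z_i$ are in $Z_s$.
Then $b(z_m,t')=0$, a contradiction.
So the extension is failing.
\end{proof}

It remains to choose $V$.
For $\alpha\in\F_p$, we define a non-degenerate quadratic space $U_\alpha$ in which every non-zero vector $x$ has $q(x)=\alpha$.
The space $U_0$ is the zero space.
For $p=3$ and $\alpha\neq0$, it is $\F_3$ with $q(x)=\alpha x^2$.
For $p=2$, the space $U_1$ is $\F_2^2$ with $q(x)=x_1^2+x_1x_2+x_2^2$.

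\begin{proof}[Proof of Theorem~\ref{thm:forms}]
In all three cases, $q$ does not vanish on any non-zero vector of $\ker C$.
So it suffices to find the data required by Lemma~\ref{lem:onecopy}.
When $C$ is invertible, $V_H$ is non-degenerate, and we have $b(\sigma,x)=x_s$ and $b(\tau,x)=x_t$ for all $x\in V_H$.
In particular, $b(\sigma,\tau)=\sigma_t=\tau_s$.

\medskip\noindent\emph{Case (a).}
Let $\alpha=1-q(\sigma)$ and $\beta=1-q(\tau)$.
Take $V=V_H\perp U\perp U'$, where $U$ is isometric to $U_\alpha$ and $U'$ to $U_\beta$.
Pick $x\in U$ with $q(x)=\alpha$ and $y\in U'$ with $q(y)=\beta$.
The vectors $s'=\sigma+x$ and $t'=\tau+y$ satisfy (i) and (ii).

We have $V_H^\perp=U\perp U'$.
If a vector $z$ of this space has two non-zero components, then $\alpha,\beta\neq0$ and $q(z)=\alpha+\beta$.
This equals $1$ only if $p=3$ and $\alpha=\beta=2$, which means $q(\sigma)=q(\tau)=2$ and is excluded.
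Therefore $Z_s=Z\cap U$ and $Z_t=Z\cap U'$ partition $Z$, and they satisfy (iii).

\medskip\noindent\emph{Case (b).}
By symmetry, assume that $q(\sigma)=0$ and $q(\tau)=1$.
Let $U$ have a basis $x,y$ with $q(x)=1$, $q(y)=0$ and $b(x,y)=1$.
Take $V=V_H\perp U$, $s'=\sigma+x$ and $t'=\tau+y$.
Then $b(s',t')=1+1=0$, and (i) and (ii) hold.
Since $q(x+y)=0$, we have $Z=\{x\}$.
Moreover $b(s',x)=b(x,x)=0$.
So (iii) holds with $Z_s=\emptyset$ and $Z_t=\{x\}$.

\medskip\noindent\emph{Case (c).}
By symmetry, assume that $\nu_s=1$ and $\nu_t=0$.
Since $C$ is symmetric, its image consists of the vectors $x$ with $\nu^{\top}x=0$.
So the image contains $e_t$ but not $e_s$.

Let $H^+$ be obtained from $H$ by attaching a pendant vertex $w$ to $s$.
We check that $V_{H^+}$ is non-degenerate.
If $x+\mu e_w$ is orthogonal to $V_{H^+}$, where $x\in V_H$ and $\mu\in\F_2$, then $Cx=\mu e_s$ and $x_s=0$.
The first equation forces $\mu=0$ and $x\in\{0,\nu\}$, and the second then forces $x=0$.

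Choose $\rho\in V_H$ with $C\rho=e_t$.
Adding $\nu$ if necessary, we may assume that $\rho_s=0$.
Take $V=V_{H^+}\perp U_1$, and pick $y\in U_1$, possibly zero, with $q(y)=1+q(\rho)$.
Let $s'=e_w$ and $t'=\rho+y$.
Then $b(s',t')=\rho_s=0$, and (i) and (ii) hold.

The space $V_H^\perp$ has dimension $\dim V-\dim V_H=3$, so it is spanned by $\nu$ and $U_1$.
For non-zero $z\in U_1$ we have $q(\nu+z)=0$.
Hence $Z$ is the union of $Z_s=\{\nu\}$ and $Z_t=U_1\setminus\{0\}$.
The set $Z_t$ is orthogonal to $\nu$ and to $s'$, and $b(\nu,t')=\nu_t=0$.
This is (iii).
\end{proof}

\section{Conclusion}\label{sec:ccl}

By Theorem~\ref{thm:main}, the strengthened induction hypothesis of~\cite{bdht} is false for every pattern other than the paths it was designed for.
A new inherent pattern would need a different proof, and it would not satisfy Dirac's theorem in its original form.
The following question is left open.

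\begin{question}\label{qu:inherent}
Is every inherent pattern a path rooted at its ends?
\end{question}

A positive answer would refute the conjecture of Gurvich et al.~\cite{beyond} that $P(3,2)$ is inherent, a case that Theorem~\ref{thm:forms} does not decide.
For $k\geq4$, Corollary~\ref{cor:paths} shows that $P(k,2)$ is not inherent unless $k$ is congruent to $2$, $3$, $6$ or $11$ modulo $12$.

These congruences come from the two fields we use.
Over $\F_2$ and $\F_3$, the adjacencies of an induced tree determine the products of its vectors up to sign.
For larger primes they do not, and the proof of Lemma~\ref{lem:onecopy} breaks down.
We do not know whether this arithmetic belongs to the problem or only to the method.

\begin{question}\label{qu:arithmetic}
Is $P(k,2)$ non-inherent for all sufficiently large $k$?
\end{question}

\end{document}
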